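# The Neutrino Mass Tension as a Hint of a Light Majoron

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sub-eV majoron with a primordial abundance has been proposed as a link between the Hubble tension, leptogenesis and the origin of neutrino masses. The fits of this scenario treat neutrinos as massless. We restore the masses and find two effects. First, primordial majorons decay into extra relic neutrinos. In the fiducial version of the scenario this raises the gravitating neutrino mass sum to 0.147 eV, more than twice the DESI limit. Second, the same model contains a remedy. For majoron masses $m_\phi\simeq0.11$–$0.14$ eV and lepton number breaking scales $v_L\simeq3$–$12$ GeV, the resonant process $\nu_3\nu_3\to\phi\to\nu_2\nu_2$ removes most of the heaviest relic neutrinos after recombination. An analytic, momentum-dependent freeze-out calculation gives a mass sum of 0.02–0.05 eV, below the oscillation minimum of 0.059 eV. The mechanism works for both mass orderings and needs neither new fields nor neutrino decay. At fixed acoustic scale and early matter density, it recovers up to 1.0 km/s/Mpc of the $H_0$ otherwise lost to neutrino masses.

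## 1. Introduction

**Two tensions, circa late 2026.** The disagreement between local and CMB determinations of $H_0$ now has a nominal significance above $7\sigma$ [1]. A second discrepancy has appeared beside it. Within ΛCDM, DESI and CMB data give $\sum m_\nu<0.064$ eV at 95% confidence [2]. Oscillations require at least 0.059 eV for normal ordering (NO) and about 0.10 eV for inverted ordering (IO). The conflict reaches $3\sigma$ when the effective mass is allowed to be negative [3]. The two problems are connected, because neutrino masses lower the value of $H_0$ inferred from the CMB.

**The majoron and the Hubble tension.** A light majoron [4] that equilibrates with neutrinos changes their energy density and damps their free streaming [5]. Escudero and Witte used these effects to raise $H_0$ [6]. They then showed that the GeV-scale sterile neutrinos of low-scale leptogenesis can supply the required dark radiation as primordial majorons, and obtained $H_0=70.2\pm0.6$ km/s/Mpc for $\Delta N_{\rm eff}^{\rm BBN}=0.37$ [7]. With the improved damping rate of Ref. [8], Sandner, Escudero and Witte found that the tension is reduced to $3.2\sigma$ at best [9]. The fits of Refs. [7, 9] set the neutrino masses to zero, although the majoron couplings are proportional to them.

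**Relic neutrino conversion.** Here we follow the system through the epoch at which neutrinos become non-relativistic. The majoron couples diagonally to the mass eigenstates, so it does not make them decay [10]. However, a majoron created by two heavy neutrinos can decay into two light ones. This establishes chemical equilibrium between the eigenstates. If that equilibrium lasts until the temperature is a few times smaller than 0.05 eV, the heavy state becomes Boltzmann suppressed. We determine when this happens and how many heavy neutrinos survive.

Depleting relic neutrinos to evade mass bounds is an old idea. Beacom, Bell and Dodelson considered annihilation into massless scalars [11]. The closest precedents are Farzan and Hannestad [12] and Escudero, Schwetz and Terol-Calvo [13], who convert neutrinos into *new* light states through a resonance. The latter also comment on doing so after recombination. Neutrino decay is another route [14, 15], but requires off-diagonal couplings. To our knowledge, it has not been noticed that the minimal singlet majoron model can lower the mass sum by itself, with the lighter active neutrino as the sink.

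Section 2 presents the model and an exact conservation law. Section 3 derives the surviving heavy fraction, and Section 4 gives the cosmological consequences. We conclude in Section 5 and list open questions in Section 6. All our numbers are evaluated from the analytic expressions given below. We perform no likelihood analysis.

## 2. The Singlet Majoron Model with Massive Neutrinos

### A. Interactions and Kinetic Equations

Below the sterile neutrino masses, the relevant interaction and partial widths are

$$
\mathcal L=\frac{i}{2}\sum_i\frac{m_i}{v_L}\,\phi\,\bar\nu_i\gamma_5\nu_i,\qquad
\Gamma_i=\frac{m_i^2m_\phi\beta_i}{16\pi v_L^2},\qquad
\beta_i=\sqrt{1-\frac{4m_i^2}{m_\phi^2}} .\tag{1}
$$

We take $m_\phi>2m_i$ for all $i$. The couplings of interest are below $2\times10^{-11}$, so only $\phi\leftrightarrow\nu_i\nu_i$ matters.

Let $f_i(E)$ and $F(\omega)$ be the neutrino and majoron occupation numbers, with momenta $p$ and $P$. The net decay rate into energies $E$ and $E'$ is proportional to

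$$
\mathcal R_i=F(1-f_i)(1-f_i')-f_if_i'(1+F),\qquad \omega=E+E' .
$$

At fixed comoving momentum, and with $c_i=m_\phi\Gamma_i/\beta_i$, the Boltzmann equations are

$$
\dot f_i=\frac{c_i}{Ep}\int_{E_-}^{E_+}dE'\,\mathcal R_i,\qquad
\dot F=-\sum_i\frac{c_i}{\omega P}\int_{(\omega-\beta_iP)/2}^{(\omega+\beta_iP)/2}dE\,\mathcal R_i .\tag{2}
$$

The resonance condition fixes the limits

$$
E_\pm=E\cosh\chi_i\pm p\sinh\chi_i,\qquad \cosh\chi_i=\frac{m_\phi^2}{2m_i^2}-1 .\tag{3}
$$

For a relativistic species, $E_-\to m_\phi^2/4E$ and $E_+\to\infty$.

### B. The Gravitating Mass Sum

Let $n_0$ be the number density of one standard neutrino species. The late-time neutrino energy density is set by

$$
\Sigma_{\rm eff}\equiv\sum_i m_i\,n_i/n_0,\qquad \Omega_\nu h^2=\Sigma_{\rm eff}/93.14\ {\rm eV}.
$$

Each reaction exchanges one majoron for two neutrinos, so $a^3(\sum_in_i+2n_\phi)$ is exactly conserved [16]. A thermal primordial population has $\Delta N_{\rm eff}^{\rm BBN}=\frac47(T_\phi/T_\nu)^4$ and $n_\phi=\frac23(T_\phi/T_\nu)^3n_0$, where $T_\nu$ is the standard neutrino temperature. Once the majorons have decayed,

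$$
\sum_in_i=(3+\delta)\,n_0,\qquad \delta=\frac43\left(\frac74\,\Delta N_{\rm eff}^{\rm BBN}\right)^{3/4}.\tag{4}
$$

The fiducial abundance of Ref. [7] gives $\delta=0.96$, almost a full extra species. New helium data favor less radiation [17], so we also consider $\Delta N_{\rm eff}^{\rm BBN}=0.1$, for which $\delta=0.36$.

A massless neutrino does not couple to $\phi$, so the extra neutrinos are all massive. For $\delta=0.96$, two of the spectra studied in Ref. [7] give:

1. For IO with $m_3=0$, which is their fiducial model, $\Sigma_{\rm eff}=2.96\times0.0496\ {\rm eV}=0.147$ eV, independently of $v_L$.
2. For NO with $m_1=0$ and the coupling to $\nu_2$ neglected, $\Sigma_{\rm eff}=m_2+1.96\,m_3=0.107$ eV.

Both values are well above the DESI limit. We now show that the coupling to a lighter massive state can reverse this conclusion.

## 3. $\Sigma_{\rm eff}$ as a Product of Resonant Conversion

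Consider $g$ heavy states of mass $m_h\simeq0.050$ eV and one light state of mass $m_l=0.0086$ eV. NO with $m_1=0$ corresponds to $g=1$. IO with $m_3=m_l$, whose true mass sum is 0.109 eV, corresponds to $g=2$. If a fraction $r$ of the interacting neutrinos remains heavy, Eq. (4) gives

$$
\Sigma_{\rm eff}=(1+g+\delta)\,\big[m_l+r\,(m_h-m_l)\big].\tag{5}
$$

### A. Chemical Equilibrium

Write $\mathcal R_i=\mathcal R_i^+-\mathcal R_i^-$ for the two terms in the net rate. Each reaction produces entropy in proportion to $\mathcal R_i\ln(\mathcal R_i^+/\mathcal R_i^-)\ge0$. Equilibrium therefore requires

$$
\psi_i(E)+\psi_i(E')=\Psi(E+E'),\qquad \psi_i=\ln\frac{f_i}{1-f_i},\quad\Psi=\ln\frac{F}{1+F}.
$$

Differentiating with respect to $E$ and $E'$ shows that all these functions are linear with a common slope. Hence $\psi_i=\xi-E/T$ and $\Psi=2\xi-\omega/T$, with the same $T$ and $\xi$ for every interacting eigenstate.

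Define $x=m_h/T$, $\alpha=m_\phi/2m_h$ and $\theta=T/T_\nu$. In the thermodynamics we use classical statistics, treat the light state as relativistic, and neglect the majoron density. Appendix B estimates the resulting errors. Full equilibrium then gives

$$
r_0(x)=\frac{g\,x^2K_2(x)}{2+g\,x^2K_2(x)},\tag{6}
$$

where $K_n$ is a modified Bessel function. For $g=1$ this falls from $1/2$ to $0.12$ at $x=4$ and $0.03$ at $x=6$.

### B. The Decoupling Front

A thermally averaged rate is not sufficient to decide how long Eq. (6) holds. A soft neutrino needs a rare, energetic partner to reach the resonance, so soft modes decouple first. If too few light modes remain coupled, the conversion products accumulate and react back, much as Lyman-α photons do during recombination [18].

With partners and majorons in equilibrium, $\mathcal R_i=-(f_i-f_i^{\rm eq})(f_i'+F)$. Equation (2) becomes $\dot f_i=-\gamma_i(f_i-f_i^{\rm eq})$. Dropping the positive term $F$, the light state has

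$$
\gamma_l(E)=\Gamma_l\,\frac{m_\phi T}{E^2}\,e^{\xi-\Lambda},\qquad \Lambda=\frac{m_\phi^2}{4ET}.\tag{7}
$$

Along a comoving mode, $\Lambda\propto a^2$ up to the slow variation of $\theta$. The remaining optical depth is thus $\tau\simeq\gamma_l/(2\Lambda H)$.

Let $L$ be the value of $\Lambda$ at $\tau=1$. The mode decouples within the short interval $\Delta\ln a\sim1/2L$. To leading order in this quantity there is a sharp front. Light modes with $E/T>y$ are in equilibrium and those below are frozen, where

$$
y=\frac{x^2}{x_f},\qquad x_f\equiv\frac{L}{\alpha^2}.\tag{8}
$$

At $x=x_f$ the front reaches $E=m_h$.

Conversion occurs during matter domination. There $H=H_m(x\theta)^{-3/2}$, where $H_m\simeq4.2\times10^{-30}$ eV is the expansion rate at $T_\nu=m_h$. Setting $\tau=1$ at $E=m_h$ and $x=x_f$ gives

$$
\sqrt L\,e^{L}=e^{\xi}\theta^{3/2}\,\frac{\Gamma_l}{H_m}\simeq385\;e^{\xi}\theta^{3/2}\left(\frac{m_l}{8.6\ {\rm meV}}\right)^2\frac{m_\phi}{0.11\ {\rm eV}}\left(\frac{10\ {\rm GeV}}{v_L}\right)^2 .\tag{9}
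$$

We make two conservative choices. We set $e^\xi\theta^{3/2}=1$, although it is closer to 2–3. We also hold $L$ fixed, although it is larger at earlier times. Appendix B verifies that the heavy neutrinos remain coupled up to $x_f$.

### C. The Surviving Fraction

Collisions conserve the number and energy of the coupled modes. These two conditions determine the evolution of $T$ and $\xi$ as the front moves. The calculation in Appendix A gives

$$
-\frac{d\ln r}{d\ln x}=S(x)\equiv(1-b)\,\frac{wB-b\,D\,s}{B-b(1-b)\,s\,(w-s)},\tag{10}
$$

with

$$
\begin{aligned}
w&=\frac{xK_1(x)}{K_2(x)}, & D&=w^2+3w-x^2,\\
s&=\frac{y^3}{y^2+2y+2}, & \sigma^2&=3+s(y-2-s),\\
b&=\frac{gx^2K_2(x)}{gx^2K_2(x)+(y^2+2y+2)e^{-y}},\qquad & B&=3b+(1-b)\sigma^2 .
\end{aligned}
$$

Here $b$ is the heavy share of the particles that are still coupled. For $y=0$, Eq. (10) reduces to $S_0=(1-r_0)w$ and reproduces Eq. (6). Integrating from the relativistic regime, we obtain

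$$
\boxed{\;r=C\,r_0(x_f),\qquad \ln C=\int_0^{x_f}(S_0-S)\,\frac{dx}{x}\;}\tag{11}
$$

The quadrature gives $C\simeq1.07$, $1.13$ and $1.05$ for $x_f=3$, $4$ and $6$ when $g=1$. For $g=2$ and $x_f=6$, it gives $C\simeq1.26$. The loss of soft modes is therefore a modest correction up to $x_f$. Up to logarithms, $r\propto v_L^{2/\alpha^2}$.

We stop the evolution at $x_f$, where $r$ is still falling. The effect of the later evolution can be bounded without solving for it. Frozen modes no longer react, so even if every remaining coupled neutrino became heavy, the final fraction could not exceed

$$
r_{\max}=r/b(x_f).\tag{12}
$$

## 4. Majoron Cosmology

### A. The Mass Sum

Equations (5), (8), (9) and (11) give $\Sigma_{\rm eff}$ in terms of $m_\phi$ and $v_L$. Table I lists five examples.

**Table I.** Benchmark points. The two values of $\Sigma_{\rm eff}$ are for $\Delta N_{\rm eff}^{\rm BBN}=0.1$ and $0.37$. The last column is the free-streaming damping rate at $z=1300$.

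| Point | Ordering | $m_\phi$ [eV] | $v_L$ [GeV] | $L$ | $x_f$ | $r$ | $r_{\max}$ | $\Sigma_{\rm eff}$ [eV] | $\Gamma_{\rm NF}/H$ |
|---|---|---|---|---|---|---|---|---|---|
| A | NO | 0.11 | 3.2 | 7.3 | 6 | 0.031 | 0.094 | 0.023, 0.029 | 0.12 |
| B | NO | 0.11 | 12 | 4.8 | 4 | 0.14 | 0.37 | 0.034, 0.042 | 0.01 |
| C | NO | 0.125 | 5.8 | 6.3 | 4 | 0.14 | 0.37 | 0.034, 0.042 | 0.17 |
| D | NO | 0.14 | 7.5 | 5.9 | 3 | 0.23 | 0.59 | 0.043, 0.054 | 0.31 |
| E | IO | 0.11 | 3.2 | 7.3 | 6 | 0.072 | 0.15 | 0.039, 0.046 | 0.11 |

Several results follow.

1. Every entry for $\Sigma_{\rm eff}$ lies below the oscillation minimum, despite the extra neutrinos from majoron decay.
2. Point A has a wide margin. We assign a factor of two uncertainty to $r$ (Appendix B). Even with $r$ replaced by $2r_{\max}$ and the larger primordial abundance, Eq. (5) gives only 0.049 eV. Point D, by contrast, marks the edge of the useful region.
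3. At point E, an inverted spectrum with a true sum of 0.109 eV has the late-time density of a sum of 0.04–0.05 eV.
4. At the best-fit mass of Ref. [7], $m_\phi=0.35$ eV, one has $x_f<1$ for any $L<12$. The heavy state is then barely Boltzmann suppressed. Neutrino masses thus single out the lower end of the majoron mass range found there.

### B. Neutrino Free Streaming

For damping rates scaling as $T^{-5}$ and $T^{-3}$, Planck and BAO data require that the rate first exceed $H$ at $z<1300$ and $z<1900$, respectively, at 95% confidence [19]. Our rate has an intermediate slope, and we impose the stronger limit.

For massless neutrinos, the quadrupole damping rate is [8, 9]

$$
\Gamma_{\rm NF}=\frac{\Gamma_\phi T_\nu^4}{4\pi^2\rho}\,X^5\,\frac{(X-1)e^{-X}+(2-X^2)E_1(X)}{2},\qquad X=\frac{m_\phi}{T_\nu}.\tag{13}
$$

Here $E_1$ is the exponential integral, and we take $\rho=(1+g)\,7\pi^2T_\nu^4/120$. Daughter masses narrow the decay cone. Appendix C shows that, for relativistic majorons, this is conservatively included by the replacement $\Gamma_\phi\to\sum_i\beta_i^4\Gamma_i$.

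With $T_\nu=0.218$ eV and $H=4.5\times10^{-29}$ eV at $z=1300$, we obtain the last column of Table I. All five points satisfy the limit.

### C. Implication for the Hubble Tension

The heavy neutrinos gravitate for a time before they convert, so $\Sigma_{\rm eff}$ alone does not fix the effect on observables. Energy conservation accounts for this history. The coupled sector obeys

$$
\frac{d(a^4\rho)}{d\ln a}=a^4(\rho-3p).
$$

Neutrino masses therefore add an energy density $n_0\mu(a)$, where

$$
\mu(a)=\frac1a\int_0^aM(a')\,da',\qquad M=\sum_i\frac{\rho_i-3p_i}{n_0}.\tag{14}
$$

We neglect the small change in the majoron's own contribution to $\rho-3p$.

Appendix D converts Eq. (14) into two observables. One is the shift in $H_0$ at fixed acoustic angle, sound horizon, and baryon and dark matter densities. The other is the suppression of small-scale matter power. Table II gives both.

**Table II.** Effects of neutrino masses relative to the same cosmology with massless neutrinos. The majoron rows use $\Delta N_{\rm eff}^{\rm BBN}=0.37$.

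| Scenario | $\Sigma_{\rm eff}$ [eV] | $\Delta H_0$ [km/s/Mpc] | $\Delta P/P$ at $z=1$ |
|---|---|---|---|
| Fiducial model of Ref. [7] | 0.147 | −1.2 | −4.7% |
| Majoron, NO, no conversion | 0.107 | −0.9 | −3.3% |
| Standard neutrinos, minimal NO | 0.059 | −0.5 | −1.7% |
| Majoron, point A | 0.029 | −0.2 | −1.2% |

On this measure, neutrino masses cost the fiducial model over 1 km/s/Mpc, compared with the gain of about 3 km/s/Mpc over ΛCDM reported in Ref. [7]. Conversion removes most of this cost. Both imprints at point A are smaller than those of the lightest spectrum allowed for standard neutrinos.

Since $M\ge0$, conversion cannot raise $H_0$ above its massless-neutrino value. The residual Hubble tension found in Ref. [9] therefore remains.

## 5. Summary and Conclusions

We have extended the primordial majoron cosmology to massive neutrinos. Number conservation shows that the majorons invoked to raise $H_0$ leave behind almost one extra massive neutrino species. Without conversion, the scenario worsens the neutrino mass tension and loses part of its gain in $H_0$.

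The same Lagrangian avoids both problems along a band with

$$
m_\phi\simeq(0.11-0.14)\ {\rm eV},\qquad v_L\simeq(3-12)\ {\rm GeV},
$$

in which heavier majorons require lower $v_L$. There, resonant conversion gives

$$
\Sigma_{\rm eff}\simeq(0.02-0.05)\ {\rm eV}.
$$

A cosmological mass sum below the oscillation minimum is thus possible in the minimal singlet majoron model, with three stable light neutrinos and either mass ordering.

## 6. Outlook

1. *Likelihood analysis.* The DESI limit assumes standard neutrinos, so our comparison with it is indicative. A fit would also adjust the matter density and hence the shifts in Table II. Ref. [15] found that late decays into lighter neutrinos help less than the final density suggests, because the products are very hot. Here conversion occurs at $z\gtrsim40$ and the products are nearly thermal, but the lensing spectrum should still be computed.

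2. *Leptogenesis.* For our values of $v_L$, the decoupling formula of Ref. [7] gives $T_d\simeq M_N/(21\text{–}25)$. Sterile neutrinos with $M_N\sim1$ GeV therefore still produce the fiducial majoron abundance. However, our band only touches the range $v_L\gtrsim10$ GeV that Ref. [7] identifies as compatible with leptogenesis. We have not shown that the baryon asymmetry is reproduced within it.

3. *Tests.* For NO with $m_1=0$, Eq. (4) gives the exact bound $\Sigma_{\rm eff}\ge(2+\delta)m_2\ge0.017$ eV. A firm measurement below this value would exclude the mechanism for that spectrum.

## Appendix A: Evolution with a Moving Front

Set $u=E/T$, $j=m^2/ET$ and $\kappa=d\ln\theta/d\ln a$. A coupled mode has $f=e^{\xi-u}$. At fixed comoving momentum $du/d\ln a=j-\kappa u$, so

$$
\frac{d\ln f}{d\ln a}=\frac{d\xi}{d\ln a}+\kappa u-j .
$$

Modes cross the front with continuous occupation, and frozen modes have $\dot f=0$. Conservation of number and energy in collisions therefore requires $\langle d\ln f/d\ln a\rangle=0$ and $\langle u\,d\ln f/d\ln a\rangle=0$, where averages run over coupled particles. The solution is

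$$
\frac{d\ln f}{d\ln a}=\kappa\,(u-\langle u\rangle)-(j-\langle j\rangle),\qquad \kappa=\frac{{\rm Cov}(u,j)}{{\rm Var}(u)}.\tag{A1}
$$

The heavy population has $\langle u\rangle_h=3+w$, $\langle j\rangle_h=w$ and ${\rm Var}_h(u)=3-D$. Since $uj=x^2$, it also has ${\rm Cov}_h(u,j)=-D$. The light population has weight $u^2e^{-u}$ on $u>y$, with mean $3+s$, variance $\sigma^2$ and $j=0$. Combining them with shares $b$ and $1-b$,

$$
\begin{aligned}
{\rm Var}(u)&=B-bD+b(1-b)(w-s)^2,\\
{\rm Cov}(u,j)&=-bD+b(1-b)(w-s)\,w .
\end{aligned}
$$

Averaging Eq. (A1) over the heavy particles gives

$$
\frac{d\ln r}{d\ln a}=-(1-b)\,[\,w-\kappa(w-s)\,].
$$

Dividing by $d\ln x/d\ln a=1-\kappa$ and substituting for $\kappa$ yields Eq. (10).

The values needed for Eq. (11) are listed below. Simpson's rule gives the quoted values of $C$. The range $x<2$ contributes about 0.01 or less to $\ln C$.

| $x$ | 2 | 2.5 | 3 | 3.5 | 4 | 4.5 | 5 | 5.5 | 6 |
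|---|---|---|---|---|---|---|---|---|---|
| $S_0$, $g=1$ | 0.73 | 1.10 | 1.53 | 2.01 | 2.52 | 3.04 | 3.57 | 4.10 | 4.63 |
| $S$, $x_f=3$ | 0.69 | 0.96 | 1.14 | | | | | | |
| $S$, $x_f=4$ | 0.71 | 1.05 | 1.40 | 1.71 | 1.78 | | | | |
| $S$, $x_f=6$ | 0.73 | | 1.51 | | 2.54 | 3.14 | 3.69 | 3.92 | 3.44 |
| $S_0$, $g=2$ | 0.55 | | 1.26 | | 2.24 | 2.80 | 3.36 | 3.93 | 4.49 |
| $S$, $g=2$, $x_f=6$ | 0.54 | | 1.21 | | 2.15 | 2.69 | 3.11 | 3.09 | 2.44 |

## Appendix B: Accuracy of the Freeze-out Calculation

*Onset of equilibrium.* For $E=3T$ and $x<1$, Eq. (7) gives $\gamma_l/H\simeq(2\alpha/9)\sqrt L\,e^Lx^{5/2}$. This exceeds unity by $x\simeq0.2$ at every benchmark, well before conversion begins.

*Heavy modes.* Taking $p\to0$ in Eq. (2), with $\sinh\chi_h=2\beta_h\alpha^2$, and using Eq. (9), we find at $x_f$

$$
\frac{\gamma_h(p=0)}{H}=8\beta_h\alpha^4x_f^2\left(\frac{m_h}{m_l}\right)^2e^{-(\alpha^2-1)x_f}.
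$$

This is at least 350 at every benchmark. Typical moving neutrinos need less energetic partners and react faster.

*Exchange between eigenstates.* Majoron decays produce light neutrinos at a rate $\Gamma_le^{2\xi}m_\phi^2TK_1(2\alpha x)/\pi^2$ per unit volume. Dividing by $n_h=ge^\xi m_h^2TK_2(x)/\pi^2$ gives a rate $G$ which, at $x_f$, is

$$
\frac GH=\frac{4\alpha^3x_f^2\,e^{L}K_1(2\alpha x_f)}{gK_2(x_f)}\gtrsim40 .
$$

The heavy channel is more than ten times faster. The net conversion therefore requires a difference between $\xi_h$ and $\xi_l$ of only $SH/2G\lesssim0.03$.

*Width of the front.* The relaxation equation has the solution $f(\infty)=\int f^{\rm eq}e^{-\tau}d\tau$, with $\tau\propto a^{-2L}$ near decoupling. The mean decoupling time is later than $\tau=1$ by $\Delta\ln a=0.577/2L$. Near $x_f$, Eq. (A1) gives $d\ln f^{\rm eq}/d\ln a\simeq bw$. The sharp front thus underestimates the frozen light occupation by $0.577\,bw/2L\lesssim10\%$.

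*Statistics and masses.* For NO, the initial entropy per conserved particle is 3.8 for $\delta=0.36$ and 3.4 for $\delta=0.96$. A single relativistic Fermi gas with the same entropy and number has $(\xi,\theta)\simeq(0.4,1.2)$ and $(1.0,1.1)$, respectively. This gives the estimate $e^\xi\theta^{3/2}\simeq2$–$3$. During conversion $\xi$ is temporarily larger by about $r_0w$, so $\xi\lesssim1.5$.

Fermi statistics then lower the light density by at most 30%. Keeping $m_l$ lowers it by at most 20% for $x\le6$. The majoron density is $2n_\phi/n_h=4\alpha^2e^\xi K_2(2\alpha x)/gK_2(x)$, which is below $0.07e^\xi$ at $x=3$ and $0.003e^\xi$ at $x=6$.

Together these estimates motivate a factor of two uncertainty in $r$. This is an error estimate rather than a rigorous bound. The conservative choices made in Eq. (9) act in the opposite direction to the statistics and mass corrections.

## Appendix C: Damping with Massive Decay Products

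The damping rate of an anisotropy $Y(\hat{\mathbf p})$ is proportional to the mean square change of $pY(\hat{\mathbf p})$ in a decay. For a relativistic majoron, let the daughters have momentum fractions $\zeta$ and $1-\zeta$ and transverse momenta $\pm\mathbf k$. Terms linear in $\mathbf k$ cancel, leaving

$$
\Delta(pY)=\frac{k^ak^b\,(\nabla_a\nabla_b+\delta_{ab})Y}{2\zeta(1-\zeta)P},\qquad
\frac{k^2}{\zeta(1-\zeta)}=m_\phi^2-\frac{m_i^2}{\zeta}-\frac{m_i^2}{1-\zeta}.
$$

By the second relation, the azimuthal average is a sum of single-particle terms. It is removed by shifting each particle's perturbation by $m^2(\nabla^2+2)Y/4p$, an adjustment made by the much faster collinear reactions.

The traceless remainder depends on $m_i$ only through

$$
\frac{k^2}{\zeta(1-\zeta)}=m_\phi^2\,\frac{\beta_i^2\sin^2\vartheta}{1-\beta_i^2\cos^2\vartheta}\le\beta_i^2m_\phi^2 ,
$$

where $\vartheta$ is the rest-frame decay angle. At leading order in $m_\phi/P$, the damping per decay is therefore at most $\beta_i^4$ times its massless value. Omitting this factor altogether would give $\Gamma_{\rm NF}/H\lesssim1.7$ at $z=1300$.

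## Appendix D: Distances and Growth

Let $\mathcal E=H/H_0$ and $I_n=\int dz\,(1+z)^n\mathcal E^{-3}$. Holding the distance to last scattering fixed in a flat universe gives, at first order,

$$
\frac{\Delta H_0}{H_0}=-\frac{1}{2I_0}\int\frac{dz}{\mathcal E^3}\,\frac{\mu(a)(1+z)^3-\mu(1)}{93.14\,h^2\ {\rm eV}} .
$$

For $\Omega_m=0.3$, one has $I_0=0.62$ and $I_3=9.57$. The difference $M-\Sigma_{\rm eff}$ is concentrated in the matter era. Inserting Eq. (14), exchanging the integrals and taking $h=0.7$,

$$
\Delta H_0\simeq-11\,\frac{\rm km/s/Mpc}{\rm eV}\left[\Sigma_{\rm eff}+1.36\int(M-\Sigma_{\rm eff})\,\frac{da}{\sqrt a}\right],\tag{D1}
$$

where $1.36=2\Omega_m^{-3/2}/(I_3-I_0)$.

Free particles of density $n_0$ have $M=m\langle m/E\rangle$. They contribute $-1.69\,\langle\sqrt q\rangle\sqrt{mT_{\nu0}}$ to the integral, with $q=p/T_\nu$, $\langle\sqrt q\rangle\simeq1.7$ and $T_{\nu0}=1.68\times10^{-4}$ eV. In the bracket, this is $-0.0113$ eV per heavy species and $-0.0047$ eV per light species.

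At point A, the neutrinos that later convert add $(2+\delta)\,m_h[r(x)-r(x_f)]K_1/K_2$ to $M$, with $a\simeq xT_{\nu0}/m_h$. The integrals of $[r(x)-r(x_f)]K_1/K_2$ against $dx/\sqrt x$ and $dx/x$ both lie between 0.4 and 0.5. We use 0.5, which adds 0.006 eV to the bracket. The brackets for the four rows of Table II are then 0.114, 0.080, 0.043 and 0.021 eV.

For growth, let $\epsilon=\mu/(93.14\,\Omega_mh^2\ {\rm eV})$, with $\Omega_mh^2=0.149$. Below the free-streaming scale, and neglecting dark energy, the matter contrast obeys

$$
\delta_m''+\tfrac12(1+\epsilon')\,\delta_m'-\tfrac32(1-\epsilon)\,\delta_m=0,
$$

where primes denote $d/d\ln a$. At first order, and up to a negligible boundary term,

$$
\frac{\Delta P}{P}=-\frac65\int\epsilon\,d\ln a .\tag{D2}
$$

A free species contributes $m[\ln(2ma/2.7T_{\nu0})-1]$ to $\int\mu\,d\ln a$. At $z=1$ this is 0.185 eV for the heavy state and 0.017 eV for the light state. The transient population at point A adds 0.074 eV. These values give the last column of Table II.

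## References

[1] N. Schöneberg et al., arXiv:2607.13282.

[2] DESI Collaboration, arXiv:2503.14738.

[3] W. Elbers et al., arXiv:2503.14744.

[4] Y. Chikashige, R. N. Mohapatra and R. D. Peccei, Phys. Lett. B 98, 265 (1981).

[5] Z. Chacko, L. J. Hall, T. Okui and S. J. Oliver, arXiv:hep-ph/0312267.

[6] M. Escudero and S. J. Witte, arXiv:1909.04044.

[7] M. Escudero and S. J. Witte, arXiv:2103.03249.

[8] G. Barenboim et al., arXiv:2011.01502; J. Z. Chen, I. M. Oldengott, G. Pierobon and Y. Y. Y. Wong, arXiv:2203.09075.

[9] S. Sandner, M. Escudero and S. J. Witte, arXiv:2305.01692.

[10] J. Schechter and J. W. F. Valle, Phys. Rev. D 25, 774 (1982).

[11] J. F. Beacom, N. F. Bell and S. Dodelson, arXiv:astro-ph/0404585.

[12] Y. Farzan and S. Hannestad, arXiv:1510.02201.

[13] M. Escudero, T. Schwetz and J. Terol-Calvo, arXiv:2211.01729.

[14] M. Escudero, J. López-Pavón, N. Rius and S. Sandner, arXiv:2007.04994.

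[15] G. Franco Abellán, arXiv:2601.04312.

[16] M. Escudero, arXiv:2001.04466.

[17] T.-H. Yeh et al., arXiv:2601.22239.

[18] P. J. E. Peebles, Astrophys. J. 153, 1 (1968).

[19] P. Taule, M. Escudero and M. Garny, arXiv:2207.04062.
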